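\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\begin{center}
{\Large\bf Crossings, extensions and cotorsion pairs\\[3pt] in the cluster category of a marked surface}
\end{center}
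\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang, Zhou and Zhu proved that, in the cluster category of an unpunctured marked surface, the dimension of the extension space of two string objects is the intersection number of their curves. From this they derived a classification of cotorsion pairs. We give short proofs of both theorems. The first comes down to the rank of a bidiagonal matrix attached to two chords in the universal cover. It needs no description of the maps between string modules or of the Auslander--Reiten translation. The second is proved by colouring the arcs of a triangulation, and the absence of non-trivial $t$-structures on a connected surface is a corollary.
\end{abstract}

\section{Introduction}

Torsion pairs in triangulated categories \cite{IY08}, or equivalently cotorsion pairs \cite{Na11}, include both $t$-structures and cluster tilting subcategories. They can often be classified when the category has a geometric model. For the cluster category of type $A$ the model is a polygon \cite{CCS06}, and the classification is due to Holm, J{\o}rgensen and Rubey \cite{HJR11}.

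Let $\C_{(S,M)}$ be the cluster category of a marked surface $(S,M)$ without punctures. Br\"ustle and Zhang \cite{BZ11} indexed its indecomposable objects by curves and valued closed curves. Zhang, Zhou and Zhu \cite{ZZZ13} proved that
\[
\dim_k\Ext^1(X_\gamma,X_\delta)=\Int(\gamma,\delta)
\]
for any two curves $\gamma,\delta$, and used this to classify the $t$-structures and cotorsion pairs.

Their proof of the formula expresses $\Ext^1$ through two spaces of the form $\Hom(N,\tau N')$. It computes $\tau$ by rotating curves \cite{BRi87,BZ11} and counts maps with Crawley-Boevey's basis \cite{CB89}. To control the ends of the curves, it adds marked points and removes them again by Iyama--Yoshino reduction \cite{IY08,MP14}. The formula was later extended in \cite{QZ17,HZZ}, and the corresponding extensions were constructed in \cite{CS17}. For gentle algebras, Br\"ustle, Douville, Mousavand, Thomas and Y{\i}ld{\i}r{\i}m \cite{BDMTY20} and Palu, Pilaud and Plamondon \cite{PPP21} described $\Hom(N,\tau N')$ by ``kisses'' of strings in an enlarged quiver. These computations also start from the descriptions of $\tau$ and of the maps between string modules. Zhou and Zhu \cite{ZZ14} extended the classification of cotorsion pairs to $2$-Calabi--Yau categories with a cluster tilting object. Like \cite{ZZZ13}, they treat $t$-structures first and then pass to a subfactor category.

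In this paper both theorems are proved directly from the parametrization of the indecomposable objects. We present a string module with one generator for each arc and one relation for each triangle that its curve meets. Applying $\Hom$ into a second string module gives a direct sum of bidiagonal matrices, one for each pair of lifts of the two curves up to deck transformations. A pair contributes $1$ to $\dim\Ext^1$ if the lifts cross, and $0$ otherwise. Because the end triangles carry relations too, the ends of the curves need no enlargement of the surface or the quiver. The case of two chords that share only one triangle is also the geometric step in our classification of cotorsion pairs.

Several ingredients are not new. Lemma \ref{ext} is a form of \cite[Lemma 3.3]{P08}, which is also used in \cite{ZZZ13}; the cokernels in it correspond to the $E$-invariants of \cite{DWZ10}. Two-term complexes were used for string algebras in \cite{EJR18}. Sorting by common substrings goes back to \cite{CB89}, and the condition at the two ends in Lemma \ref{local} is a version of kissing. Lemma \ref{split} adapts an argument from the proof of \cite[Theorem 4.1]{ZZ14}, and Lemma \ref{glue} replaces the reduction theorem of \cite{ZZ18}. All of these lemmas are proved below.

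Section 2 fixes the notation and states the results we quote. Section 3 proves the intersection formula (Theorem \ref{main}) and then treats band objects. Section 4 contains the classification of cotorsion pairs (Theorem \ref{class}) and its consequence for $t$-structures. We work over an algebraically closed field $k$, and $D=\Hom_k(-,k)$.

\section{Preliminaries}

\subsection{Cotorsion pairs}

Let $\C$ be a Hom-finite Krull--Schmidt triangulated category which is $2$-Calabi--Yau, that is, $\Ext^1(X,Y)\cong D\Ext^1(Y,X)$ naturally in $X$ and $Y$. Subcategories are full and closed under isomorphisms, finite sums and summands. We write $\X*\Y$ for the class of objects $Z$ that fit in a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. This operation is associative. A subcategory $\X$ is \emph{rigid} if $\Ext^1(\X,\X)=0$.

A \emph{cotorsion pair} is a pair of subcategories $(\X,\Y)$ with $\Ext^1(\X,\Y)=0$ and $\C=\X*\Y[1]$. Its \emph{core} is $\X\cap\Y$, and it is a \emph{$t$-structure} if $\X[1]\subset\X$. The defining triangles show that
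\begin{equation}\label{perp}
\X=\{Z\mid\Ext^1(Z,\Y)=0\},\qquad \Y=\{Z\mid\Ext^1(\X,Z)=0\}.
\end{equation}

\subsection{Marked surfaces and their cluster categories}

Let $S$ be a compact oriented surface, each component of which has boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. No component may be a disc with at most three marked points. A \emph{curve} joins points of $M$, is taken up to homotopy and reversal, and is neither contractible nor a boundary segment. The number $\Int(\gamma,\delta)$ is the least number of interior intersections, counted with multiplicity, of a representative of $\gamma$ with a representative of $\delta$. In particular $\Int(\gamma,\gamma)$ counts each self-crossing twice. An \emph{arc} is a curve with $\Int(\gamma,\gamma)=0$. Two arcs are \emph{compatible} if their intersection number is zero, and a \emph{triangulation} is a maximal set of compatible arcs.

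Fix a triangulation $\Gamma$. In each triangle let $\sigma$ be the clockwise cyclic permutation of the three sides. The quiver $Q$ has vertex set $\Gamma$, and each triangle gives an arrow $x\to\sigma x$ whenever $x$ and $\sigma x$ are both arcs. The Jacobian algebra $A$ is $kQ$ modulo the compositions of two arrows of the same triangle. Modules are representations of $Q$ with these relations; the opposite convention amounts to reversing the orientation of $S$. We write $N(x)$ for the space of a module $N$ at $x$, and $P(x)$ for the indecomposable projective at $x$. Both are taken to be zero when $x$ is a boundary segment.

For a curve $\gamma\notin\Gamma$, the \emph{string module} $N_\gamma$ has one basis vector at $x$ for each crossing of $\gamma$ with $x\in\Gamma$. Whenever $\gamma$ passes through a triangle between the sides $x$ and $\sigma x$, the arrow $x\to\sigma x$ sends the one basis vector to the other. In all other cases arrows send basis vectors to zero. A \emph{valued closed curve} is a pair $(b^n,\lambda)$, where $b$ is a primitive non-contractible closed curve, $n\ge1$ and $\lambda\in k^*$. Its \emph{band module} is built in the same way from $b$, with a copy of $U=k^n$ at each crossing. The maps are identities, except for a Jordan block with eigenvalue $\lambda$ at one passage.

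The following is all that we need to know about $\C=\C_{(S,M)}$.

\begin{thm}[\cite{ABCP10,Ami09,KR07,KZ08,BRi87}; see {\cite[Section 2]{BZ11}}]\label{known}\
\begin{enumerate}
\item The algebra $A$ is finite-dimensional, and $\C$ is Hom-finite, Krull--Schmidt and $2$-Calabi--Yau. There is an object $T=\bigoplus_{x\in\Gamma}T_x$ such that $\T=\add T$ is rigid and $\C=\T[-1]*\T$.
\item The functor $F=\Ext^1(T,-)$ induces an equivalence $\C/\T\to\modu A$. It sends $T_x[-1]$ to $P(x)$, and it is bijective on morphisms starting in $\T[-1]$.
\item The indecomposable objects are the string objects $X_\gamma$, one for each curve, and the band objects, one for each valued closed curve. Here $X_x=T_x$ for $x\in\Gamma$, and $F$ sends the other indecomposables to their string or band modules.
\end{enumerate}
\end{thm}

\subsection{Chords in the universal cover}

We use some standard hyperbolic geometry (compare \cite[Chapter 1]{FM12}). Gluing ideal triangles along $\Gamma$ makes $S\setminus M$ a complete hyperbolic surface with geodesic boundary. We represent curves and closed curves by geodesics. In the Klein model, the universal cover of a component is a convex polygon inscribed in a circle. It is triangulated by the lifts of the arcs of $\Gamma$, and the dual graph is a tree. We call the lift of a geodesic a \emph{chord}. Two chords \emph{cross} if their four endpoints are distinct and alternate around the circle. A chord \emph{meets} a triangle if it meets its interior. Chords from different components neither cross nor meet a common triangle.

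The deck group acts freely on the lifts of a curve. If $\ell$ is a lift of $\gamma$, then
\begin{equation}\label{int}
\Int(\gamma,\delta)=\#\{\text{lifts $m$ of $\delta$ that cross $\ell$}\}.
\end{equation}
Indeed, lifts with alternating endpoints intersect for every choice of representatives. The geodesics have no other intersections, where for $\gamma=\delta$ we take the geodesic and a close parallel copy.

A chord that meets an ideal triangle either crosses two sides, or crosses one side and ends at the opposite vertex. This has the following consequence.

\begin{lem}\label{tri}
If two chords meet an ideal triangle and no side of it is crossed by both, then they cross.
\end{lem}

\begin{proof}
One of them crosses only one side $x$ and ends at the opposite vertex $v$. The other joins the two remaining sides, or joins one of them to its opposite vertex. In both cases it separates $v$ from the interior of $x$.
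\end{proof}

\section{Crossings and extension spaces}

\subsection{Presentations}

Call a projective presentation $P_1\xrightarrow{p}P_0\to N\to0$ \emph{irredundant} if $\Ker p\subset\rad P_1$. We do not ask that $P_0\to N$ be a projective cover.

\begin{lem}\label{ext}
Let $X,Y\in\C$ have no non-zero summand in $\T$, and let $p,q$ be irredundant presentations of $FX,FY$. Then
\[
\dim\Ext^1(X,Y)=\dim\Coker\Hom_A(p,FY)+\dim\Coker\Hom_A(q,FX).
\]
\end{lem}

\begin{proof}
Write $p=F(f[-1])$ with $f\colon T_1\to T_0$ in $\T$, and form a triangle $X'\to T_1\xrightarrow{f}T_0\to X'[1]$. Then $FX'\cong FX$. Since $\T$ is rigid, every map from $X'$ to $\T$ factors through $T_1$, and every map from $\T$ to $X'[1]$ factors through $T_0$. A summand of $X'$ lying in $\T$ is therefore a summand of $T_1$ killed by $f$, and so is zero by irredundancy. Hence we may take $X'=X$.

Let $[\T](-,-)$ denote the maps that factor through $\T$. In the exact sequence
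\[
\Hom(T_0,Y[1])\to\Hom(T_1,Y[1])\to\Hom(X,Y[1])\xrightarrow{\rho}\Hom(T_0[-1],Y[1]),
\]
the first map is $\Hom_A(p,FY)$ and the second has image $[\T](X,Y[1])$. So
\[
\Ker\rho=[\T](X,Y[1])\cong\Coker\Hom_A(p,FY).
\]
By the $2$-Calabi--Yau property, $\rho$ is dual to $\Hom(Y,T_0)\to\Hom(Y,X[1])$, whose image is $[\T](Y,X[1])$. Exchanging $X$ and $Y$ in the last display, we see that $\rho$ has rank $\dim\Coker\Hom_A(q,FX)$.
\end{proof}

Let a curve $\gamma\notin\Gamma$ pass through the triangles $\Delta_0,\dots,\Delta_d$, crossing the arc $x_i$ between $\Delta_{i-1}$ and $\Delta_i$. Let $v_1,\dots,v_d$ be the corresponding basis of $N_\gamma$. In its passage through $\Delta_j$, the curve crosses either a single side $x$, or two sides $x$ and $\sigma x$. In both cases we call $y_j=\sigma x$ the \emph{head} of the passage. Let $\alpha$ be the arrow $x\to\sigma x$, and let $v$ and $v'$ be the basis vectors of the crossings with $x$ and $\sigma x$. The passage gives the relation
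\[
r_j=\alpha v-v'\quad(0<j<d),\qquad\qquad r_j=\alpha v\quad(j=0,d).
\]
We omit $r_j$ if $y_j$ is a boundary segment.

\begin{lem}\label{pres}
The generators $v_i$ and the relations $r_j$ give an irredundant presentation
\[
\bigoplus_{j=0}^dP(y_j)\xrightarrow{\ p_\gamma\ }\bigoplus_{i=1}^dP(x_i)\longrightarrow N_\gamma\longrightarrow0.
\]
\end{lem}

\begin{proof}
The relations hold in $N_\gamma$, so it is enough to show that the $v_i$ span $\Coker p_\gamma$ as a vector space. An arrow starting at $x_i$ lies in $\Delta_{i-1}$ or $\Delta_i$. If $v_i$ is the vector $v$ of that passage, the arrow sends it to $v'$ or to $0$. Otherwise $v_i=\alpha v$, and the arrow kills it by the relations of $A$. So the span of the $v_i$ is a submodule, as required.

If the presentation were not irredundant, some $r_j$ would lie in the submodule generated by the other relations. But we can change $N_\gamma$ into a module in which $r_j$ alone fails. For $0<j<d$, let $\alpha$ send $v$ to $0$ instead of $v'$. For $j=0$ or $j=d$, let $\alpha$ send $v$ to a new basis vector at $y_j$.
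\end{proof}

\subsection{Two chords}

Let $\ell$ and $m$ be chords that are not lifts of arcs of $\Gamma$, and suppose that only finitely many triangles are met by both. Call a triangle \emph{active} for $(\ell,m)$ if $\ell$ meets it and $m$ crosses the head of the passage of $\ell$. Define a linear map
\[
K(\ell,m)\colon\ k^{\{\text{arcs crossed by both $\ell$ and $m$}\}}\longrightarrow k^{\{\text{active triangles}\}}
\]
by sending an arc to the signed sum of the active triangles adjacent to it. The sign is $-$ if the arc is the head of the passage of $\ell$ through the triangle, and $+$ otherwise. Put $\eps(\ell,m)=\dim\Coker K(\ell,m)$.

\begin{lem}\label{local}
The sum $\eps(\ell,m)+\eps(m,\ell)$ is $1$ if $\ell$ and $m$ cross, and $0$ otherwise.
\end{lem}

\begin{proof}
Since the dual graph is a tree, the triangles met by both chords form a strip, say of $n$ triangles. The arcs crossed by both are those between consecutive triangles of the strip. No triangle outside the strip is active. If $n=0$, the chords do not cross and both numbers vanish.

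Let $n=1$. The chords cross by Lemma \ref{tri}. They cross disjoint sets of sides of the common triangle, so after exchanging them if necessary, $\ell$ crosses only one side $x$, and $m$ crosses $\sigma x$ and possibly $\sigma^2x$. The head for $\ell$ is $\sigma x$ and the head for $m$ is $\sigma^2x$. Hence $\eps(\ell,m)=1$ and $\eps(m,\ell)=0$.

Let $n\ge2$. The $n-2$ inner triangles of the strip are active. So $K(\ell,m)$ is a bidiagonal matrix with entries $\pm1$, having $n-1$ columns, $n-2$ inner rows, and one more row for each active outer triangle. Such a matrix has maximal rank. Thus $\eps(\ell,m)=1$ if both outer triangles are active, and $\eps(\ell,m)=0$ otherwise.

Follow the two chords into an outer triangle through their common side $x$. Each of them continues in one of three ways:
\[
\begin{array}{c|ccc}
\text{type}&1&2&3\\ \hline
\text{the chord}&\text{leaves by }\sigma x&\text{ends at the opposite vertex}&\text{leaves by }\sigma^2x\\
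\text{its head is}&\sigma x&\sigma x&x
\end{array}
\]
They do not leave by the same side, because the strip ends here. The triangle is active for $(\ell,m)$ exactly when $\ell$ has type $3$ or $m$ has type $1$, that is, when the type of $m$ is smaller than the type of $\ell$. The types increase with the clockwise position of the endpoint beyond $x$, and equal types mean equal endpoints.

Now fix an arc crossed by both chords. It cuts the circle into two intervals, which we order clockwise, and each chord has one endpoint in each interval. We have shown that $\eps(\ell,m)=1$ exactly when the endpoint of $m$ strictly precedes that of $\ell$ in both intervals. On the other hand, the four endpoints alternate exactly when one of the two chords strictly precedes the other in both intervals. The lemma follows.
\end{proof}

\subsection{The intersection formula}

\begin{thm}[\cite{ZZZ13}]\label{main}
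For any two curves $\gamma,\delta$ in $(S,M)$, equal or not,
\[
\dim_k\Ext^1_{\C_{(S,M)}}(X_\gamma,X_\delta)=\Int(\gamma,\delta).
\]
\end{thm}

\begin{proof}
If $\gamma\in\Gamma$, then $\Ext^1(X_\gamma,X_\delta)=(FX_\delta)(\gamma)$ has one basis vector for each crossing of $\delta$ with $\gamma$. Both sides of the formula are symmetric, so we may assume that $\gamma,\delta\notin\Gamma$.

Choose a lift $\ell$ of $\gamma$, and lift the $x_i$, $\Delta_j$ and $y_j$ along it. For a lifted arc $x$, the basis of $N_\delta(x)$ is indexed by the lifts $m$ of $\delta$ that cross $x$. The arrow $x\to\sigma x$ sends $m$ to $m$ if this chord also crosses $\sigma x$, and to $0$ otherwise. The map
\[
\Hom_A(p_\gamma,N_\delta)\colon\ \bigoplus_iN_\delta(x_i)\longrightarrow\bigoplus_jN_\delta(y_j)
\]
evaluates the relations $r_j$. It therefore preserves the label $m$, and its part with label $m$ is $K(\ell,m)$. So its cokernel has dimension $\sum_m\eps(\ell,m)$. Likewise the cokernel of $\Hom_A(p_\delta,N_\gamma)$ has dimension $\sum_m\eps(m,\ell)$, because pairs of lifts up to deck transformations can be listed by fixing either member. By Lemmas \ref{ext} and \ref{pres},
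\[
\dim\Ext^1(X_\gamma,X_\delta)=\sum_m\bigl(\eps(\ell,m)+\eps(m,\ell)\bigr).
\]
This equals $\Int(\gamma,\delta)$ by Lemma \ref{local} and \eqref{int}.
\end{proof}

\subsection{Band objects}

Section 4 needs a vanishing criterion that covers band objects too; compare \cite{GLS22}. By the \emph{geodesic} of an indecomposable object we mean $\gamma$ for $X_\gamma$, and $b$ for the band object of $(b^n,\lambda)$.

\begin{prop}\label{band}
Let $Z,Z'$ be indecomposable objects that do not have the same closed geodesic. Then $\Ext^1(Z,Z')\ne0$ if and only if their geodesics cross. No band object is rigid.
\end{prop}

\begin{proof}
As above, we may assume $Z,Z'\notin\T$. Let $U,U'$ be the spaces that $FZ,FZ'$ have at each crossing; for a string module this space is $k$.

Lemma \ref{pres} holds for a band module, with a copy of $U$ of generators for each crossing and a copy of $U$ of relations for each passage. The spanning argument is unchanged. For irredundancy, set the map at one passage to zero. The relations of the other passages still hold, while those of this passage evaluate bijectively onto the copy of $U$ at its head. No path of positive length leads from this copy back to itself in the cut band. So no non-zero relation of this passage lies in the sum of $\rad(\operatorname{Im}p)$ and the submodule generated by the relations of the other passages.

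As in Theorem \ref{main}, the map $\Hom_A(p,FZ')$ is a direct sum over the orbits of pairs $(\ell,m)$ of lifts of the two geodesics. Unless $\ell=m$ lifts a closed geodesic, the pair has trivial stabilizer and meets only finitely many common triangles, since distinct axes of a discrete group have no common endpoint. Its summand is then $K(\ell,m)$, with $k$ replaced by $\Hom_k(U,U')$ and each $\pm1$ by an automorphism. This block matrix again has maximal rank, so its cokernel has dimension $\eps(\ell,m)\dim U\dim U'$. Lemmas \ref{ext} and \ref{local} give the first claim.

If $Z=Z'$ is a band object whose geodesic has $d$ crossings with $\Gamma$, the summand of $(\ell,\ell)$ is a map $\End_k(U)^d\to\End_k(U)^d$. It kills $(\mathrm{id},\dots,\mathrm{id})$, so its cokernel is non-zero.
\end{proof}

\section{Cotorsion pairs in $\C_{(S,M)}$}

For a set $I$ of compatible arcs, put $\X_I=\add\{X_a\mid a\in I\}$. By Section 3 these are exactly the rigid subcategories of $\C$, so every core has this form. The first lemma produces cotorsion pairs, and the second attaches a triangulation to a given one.

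\begin{lem}\label{glue}
Let $\X,\Y$ be subcategories containing $\D=\X_I$, with $\Ext^1(\X,\Y)=0$. Suppose that every object $Z$ with $\Ext^1(\D,Z)=0$ is the direct sum of an object of $\X$ and an object of $\Y$. Then $(\X,\Y)$ is a cotorsion pair.
\end{lem}

\begin{proof}
For $Z\in\C$, complete a left $\D[1]$-approximation to a triangle $D_0\to Z'\to Z\to D_0[1]$. Then $\Ext^1(Z',\D)=0$, so $Z'\in\X*\Y$. Hence $\C=\X*\Y*\D[1]$.

For $Y\in\Y$, complete a right $\D$-approximation to a triangle $Z''\to D_1\to Y\to Z''[1]$. Then $\Ext^1(\D,Z'')=0$, so $Z''=X''\oplus Y''$ with $X''\in\X$ and $Y''\in\Y$. Since $\Ext^1(Y,X'')=0$, the projection $Z''\to X''$ factors through $D_1$. Thus $X''\in\D$ and $Z''\in\Y$. Hence $\Y\subset\D*\Y[1]$.

Together these give $\C=(\X*\D)*(\Y*\D)[1]$. The extensions inside the brackets split, so $\C=\X*\Y[1]$.
\end{proof}

\begin{lem}\label{split}
For every cotorsion pair $(\X,\Y)$ there is a triangulation $\Gamma'$ such that each $X_a$ with $a\in\Gamma'$ lies in $\X$ or in $\Y$.
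\end{lem}

\begin{proof}
For each $x\in\Gamma$ choose a triangle that decomposes $T_x$ with respect to $\C=\X*\Y[1]$. Let $Y\xrightarrow{u}X\xrightarrow{v}T\xrightarrow{w}Y[1]$ be their direct sum, and put $\R=\add(X\oplus Y)$. Then $\T\subset\R*\R[1]$.

We claim that $\R$ is rigid. We know that $\Ext^1(X,Y)$, $\Ext^1(Y,X)$ and $\Ext^1(T,T)$ vanish. For $h\colon X\to X[1]$ we have $hu=0$, so $h=h'v$. Next $v[1]h'=0$, so $h'$ factors through $Y[1]$. Thus $h$ factors through a map $X\to Y[1]$, and $h=0$. For $h\colon Y\to Y[1]$ we have $u[1]h=0$, so $h=wh'$. Next $h'w[-1]=0$, so $h'$ factors through $X$, and again $h=0$.

It follows that $\R*\R=\R$, and so $\C=\T[-1]*\T=(\R[-1]*\R)*\R[1]$. Suppose $\Ext^1(\R,Z)=0$. Since $\Hom(Z,\R[1])=0$, there is a split epimorphism onto $Z$ from an object of $\R[-1]*\R$. Since $\Hom(\R[-1],Z)=0$, it factors through an object of $\R$. Hence $Z\in\R$. So $\R=\X_{\Gamma'}$ for a maximal set $\Gamma'$ of compatible arcs.
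\end{proof}

Cut $S$ along $I$, and let $S_1,\dots,S_t$ be the pieces that are not triangles. A geodesic that neither belongs to $I$ nor crosses an arc of $I$ lies in exactly one $S_j$. For $J\subset\{1,\dots,t\}$, let $\X(J)$ be the subcategory generated by $\X_I$ and the objects of all curves and valued closed curves in the $S_j$ with $j\in J$. Write $J^c$ for the complement of $J$.

\begin{thm}[{\cite[Theorem 4.5]{ZZZ13}}]\label{class}
The map $J\mapsto(\X(J),\X(J^c))$ is a bijection from the subsets of $\{1,\dots,t\}$ to the cotorsion pairs in $\C_{(S,M)}$ with core $\X_I$. In particular there are $2^t$ such pairs.
\end{thm}

\begin{proof}
By Proposition \ref{band}, the pair $(\X(J),\X(J^c))$ satisfies the hypotheses of Lemma \ref{glue}, so it is a cotorsion pair. Its core is $\X_I$. Each $S_j$ contains an arc, so the map is injective.

Conversely, let $(\X,\Y)$ be a cotorsion pair with core $\X_I$, and take $\Gamma'$ as in Lemma \ref{split}. The arcs of $I$ are compatible with $\Gamma'$, so $I\subset\Gamma'$. Colour an arc $a\in\Gamma'\setminus I$ black if $X_a\in\X$, and white if $X_a\in\Y$. Each such arc gets exactly one colour.

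Suppose that a triangle $\Delta$ of $\Gamma'$ has a black side $a$ and a white side $b$. As $X_a\notin\Y$, equation \eqref{perp} and Proposition \ref{band} give an indecomposable $Z\in\X$ whose geodesic crosses $a$. Similarly the geodesic of some indecomposable $Z'\in\Y$ crosses $b$. Every side of $\Delta$ is a boundary segment or an arc whose object lies in $\X$ or $\Y$, so no side is crossed by both geodesics. In particular the geodesics are distinct. Both meet $\Delta$, so they cross by Lemma \ref{tri}, applied to a lift of $\Delta$. This contradicts $\Ext^1(Z,Z')=0$.

Since $S_j$ is connected, all arcs of $\Gamma'$ inside it therefore have the same colour. Let $J$ index the black pieces. The geodesic of an indecomposable object of $\X$ does not cross $I$, and it neither is nor crosses a white arc. So it cannot lie in a white piece. Thus $\X\subset\X(J)$, and likewise $\Y\subset\X(J^c)$. Both inclusions are equalities by \eqref{perp}.
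\end{proof}

\begin{cor}[{\cite[Theorem 4.3]{ZZZ13}}]
If $S$ is connected, the only $t$-structures in $\C_{(S,M)}$ are $(\C_{(S,M)},0)$ and $(0,\C_{(S,M)})$.
\end{cor}

\begin{proof}
If $Z$ lies in the core of a $t$-structure $(\X,\Y)$, then $Z[1]\in\X$, so $\End(Z)\cong\Ext^1(Z[1],Z)=0$. Hence the core is zero, and Theorem \ref{class} applies with $I=\emptyset$ and $t=1$.
\end{proof}

\end{document}
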